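\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\sub}[2]{\par\bigskip\noindent{\bf \S\,#1.}\ \ {\it #2}\ \ }
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1.}\ \ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ \ }

\begin{document}

\begin{center}
{\LARGE\bf Blow-up Sequences for the Prescribed Scalar\\[4pt] Curvature Equation on $S^n$.\\[8pt] The Optimal Regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For every $n\ge3$ we construct a non-constant $H\in C^\infty(S^n)$ such that, for each real $\eps$, the equation prescribing the scalar curvature $4n(n-1)(1+\eps H)$ has a sequence of positive solutions blowing up as one bubble. The function $H$ can be taken in any non-quasi-analytic Denjoy--Carleman class. If a non-constant $H$ is real-analytic, or lies in a quasi-analytic class, such sequences exist for only finitely many $\eps$. For concentric bubbles the threshold is $C^{n+2}$.
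\end{abstract}

\section*{1.\ \ Introduction.}

We ask how regular a fixed, non-constant function $\mathcal K$ can be if
\begin{equation}
\Delta_1u-\tilde c_n\,n(n-1)\,u+\tilde c_n\,\mathcal K\,u^{p}=0\quad\text{in }S^n,\qquad p=\frac{n+2}{n-2},\quad \tilde c_n=\frac{n-2}{4(n-1)},\tag{1.1}
\end{equation}
has positive solutions which concentrate as a single bubble. Write $\mathcal K=4n(n-1)(1+\eps H)$. Under the stereographic projection, with $v=u\cdot(2/(1+|y|^2))^{(n-2)/2}$, the equation becomes
\begin{equation}
\Delta v+n(n-2)(1+\eps H)\,v^p=0\quad\text{in }\R^n.\tag{1.2}
\end{equation}
For $\eps=0$ it is solved by the bubbles
\begin{equation}
V_{\lambda,\xi}(y)=\Big(\frac{\lambda}{\lambda^2+|y-\xi|^2}\Big)^{\frac{n-2}2},\qquad\lambda>0,\ \ \xi\in\R^n.\tag{1.3}
\end{equation}

For the Yamabe equation, non-compactness was first obtained with metrics of finite smoothness (see \cite{AM}), and then with smooth metrics by Brendle \cite{B} and Brendle--Marques \cite{BM}. For (1.1) the first step was taken by Leung \cite{L12}. For $n\ge6$ he found $H\in C^{n-1,\beta}$, built on concentric annuli, such that (1.2) has solutions $v_m$ with $\|v_m-V_{\lambda_m,\xi_m}\|_\nabla\le C|\eps|$ and $\lambda_m,\xi_m\to0$, for every small $\eps$. We know of no later improvement of this regularity, or of this range of dimensions, for one bubble.

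The other constructions known to us are of different kinds. In \cite{Li2,LNW} the curvature changes along the sequence. In \cite{L3} there are several bubbles. In the examples of Chen--Lin \cite{CL} ($n\ge7$) and Wei--Yan \cite{WY} ($n\ge5$) the energy tends to infinity; the latter allow analytic $\mathcal K$.

\sub{1\,a}{Main results.}
By a {\it solution} of (1.2) we mean one that comes from a positive $u\in C^2(S^n)$. Solutions $v_m$ form a {\it one-bubble sequence at $y_o$} if $1+\eps H(y_o)>0$ and
\begin{equation}
\big\|v_m-(1+\eps H(y_o))^{-\frac{n-2}4}V_{\lambda_m,\xi_m}\big\|_\nabla\to0\qquad\text{for some }\lambda_m\to0,\ \ \xi_m\to y_o.\tag{1.4}
\end{equation}
The case $y_o=\infty$ is included through the Kelvin transform. The sequence is {\it concentric} if $|\xi_m-y_o|=O(\lambda_m)$. Leung's construction has its centres in this position.

Let $1=M_0\le M_1\le\cdots$ satisfy $M_k^2\le M_{k-1}M_{k+1}$. The Denjoy--Carleman class $C^M(S^n)$ consists of the smooth functions which satisfy, locally in analytic charts,
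\begin{equation}
|\partial^\alpha H|\le C^{|\alpha|+1}\,|\alpha|!\,M_{|\alpha|}\qquad\text{for all }\alpha.\tag{1.5}
\end{equation}
It is {\it quasi-analytic} (each member is determined by its Taylor series at one point) exactly when
\begin{equation}
\sum_{k\ge1}\frac{M_{k-1}}{k\,M_k}=\infty.\tag{1.6}
\end{equation}
The choice $M_k\equiv1$ gives the real-analytic functions. The Gevrey classes $M_k=(k!)^{s-1}$, $s>1$, are not quasi-analytic.

\stm{Main Theorem 1.7}{\it Let $n\ge3$.

{\rm(a)} Suppose that {\rm(1.6)} fails, and let $F\subset\R^n$ be non-empty, compact and nowhere dense. There is a non-constant $H\in C^M(S^n)\subset C^\infty(S^n)$, vanishing on $F$, such that for every $\eps\in\R$ and every $y_o\in F$, equation {\rm(1.2)} has a one-bubble sequence at $y_o$. Given $y_o$ and $\eps_o>0$, there are $\delta_m\to0$ for which these sequences can be chosen to satisfy
\begin{equation}
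\sup_{\R^n}\Big|\frac{v_m}{V_{\lambda_m,\xi_m}}-1\Big|+\|v_m-V_{\lambda_m,\xi_m}\|_\nabla\le\delta_m|\eps|\qquad\text{whenever }|\eps|\le\eps_o.\tag{1.8}
\end{equation}

{\rm(b)} Suppose that {\rm(1.6)} holds and $H\in C^M(S^n)$ is non-constant. Then {\rm(1.2)} has a one-bubble sequence for only finitely many $\eps\in\R$.}

\medskip
So the statement of Leung's theorem, blow-up for all small $\eps$, can be achieved in $C^M$ if and only if $C^M$ is not quasi-analytic. If the bubbles are required to be concentric, the answer is different.

\stm{Theorem 1.9}{\it Let $n\ge3$.

{\rm(a)} There is a non-constant radial $H\in C^{n+2}(S^n)$ such that, for every $\eps\in\R$, equation {\rm(1.2)} has a one-bubble sequence at $0$ with $\xi_m=0$.

{\rm(b)} If $H\in C^{n+2,\beta}(S^n)$ is non-constant, with $0<\beta<1$, then at any given point a concentric one-bubble sequence exists for at most countably many $\eps$.}

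\medskip
For positive $\mathcal K\in C^2(S^3)$, every unbounded sequence of solutions of (1.1) contains a one-bubble sequence. This is due to Li \cite{Li1} and Schoen--Zhang \cite{SZ}; it is stated in the form (1.4) in \cite[Lemma 3.1]{S2}. Hence Main Theorem 1.7 gives an a priori bound with no non-degeneracy hypothesis.

\stm{Corollary 1.10}{\it Let $H$ be real-analytic and non-constant on $S^3$. For all but finitely many $\eps$ with $1+\eps H>0$, the positive solutions of {\rm(1.1)} are uniformly bounded. For a suitable non-constant $H\in C^\infty(S^3)$ they are unbounded for every $\eps$.}

\medskip
A finite exceptional set on the line $1+\eps H$ appears earlier in Schneider's a priori estimates \cite{S1} for Morse functions on $S^3$. In \S\,5 we show, for even $n$, that non-zero exceptional values do occur in 1.7\,(b) and 1.9\,(b). The curvature in that example is analytic and non-negative, but has a zero. We do not decide whether a non-constant, analytic and strictly positive curvature can be exceptional.

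\sub{1\,b}{Outline of the proofs.}
We use the Lyapunov--Schmidt reduction \cite{AGP,AM}. As in Chang--Yang \cite{CY}, the Kazdan--Warner identity serves as the reduced equation. For existence we borrow from \cite{B} the device of placing the $m$-th bubble in its own small ball, at a scale far below the radius of that ball. There $H$ has a very shallow minimum, whose effect $\eta_m\lambda^2$ is balanced against the effect $-b\lambda^n$ of the rest of $H$. Since $\eta_m$ may decay arbitrarily fast, no smoothness is lost.

The obstruction comes from the term of second order in $\eps$. It is definite, and of size at least $\lambda^{n+2}$. Blow-up forces $\eps$ to correspond to an asymptotic critical value of the ratio of the first and second order terms. For quasi-analytic $H$, the principal parts of both terms are definable in an o-minimal structure, and there are only finitely many such values. This last step is modelled on Kurdyka--Mostowski--Parusi\'nski \cite[\S\,5]{KMP}.

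\sub{1\,c}{Conventions.}
Throughout, $n\ge3$, $\nu=(n+2)/2$, and $H\in C^{n+2}(S^n)$. Constants $C$ may depend on $n$ and $H$.

\noindent$\bullet_1$\ \ Functions on $S^n$ are also regarded as functions of $y\in\R^n$. The normalized measure of $S^n$ is $d\mu=c_n(1+|y|^2)^{-n}dy$. Unless another domain is named, $L^s$ and $H^{\pm1}$ refer to $(S^n,\mu)$.

\noindent$\bullet_2$\ \ $\|v\|_\nabla$ is the $L^2(\R^n)$ norm of $\nabla v$, and $\|f\|$ is the $H^{-1}$ norm. With $r=2n/(n+2)=n/\nu$ we have $\|f\|\le C\|f\|_{L^r}$.

\noindent$\bullet_3$\ \ We write $z=(\lambda,\xi)$. A dot denotes the derivative in a direction $\dot z=(\dot\lambda,\dot\xi)$. Estimates involving dots hold uniformly over all directions, unless we restrict them.

\section*{\S\,2.\ \ The reduced equation.}

\sub{2\,a}{Normalizing the bubble.}
Put $A=1-\frac4{n(n-2)}\Delta_1$ and
\begin{equation}
G(z)=\int H(\xi+\lambda y)\,d\mu(y),\qquad h=h_z=H(\xi+\lambda\,\cdot)-G(z),\qquad\kappa=1+\eps G(z).\tag{2.1}
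\end{equation}
Both $h$ and $\dot h$ have mean zero. As $\lambda\to0$, we have $G(z)-H(\xi)\to0$ and $\|h\|_{L^n}\to0$, uniformly in $\xi$. We always work where $\eps$ is bounded and $\kappa$ is bounded below by a positive number. The substitution
\begin{equation}
v(x)=\kappa^{-\frac{n-2}4}\,V_z(x)\,u\Big(\frac{x-\xi}\lambda\Big)\tag{2.2}
\end{equation}
turns (1.2) into
\begin{equation}
Au=(1+f)\,u^p\quad\text{in }S^n,\qquad f=\frac\eps\kappa\,h.\tag{2.3}
\end{equation}
It turns $\|v\|_\nabla^2$ into a dimensional constant times $\kappa^{-(n-2)/2}\int uAu\,d\mu$.

The kernel of $A-p$ is the space $E_1$ of first spherical harmonics, and $A-p$ is positive on harmonics of degree at least $2$. Let $\Pi$ be the $L^2$ projection onto $E_1$. Let $R$ be the inverse of $A-p$ on $E_1^\perp$, extended by zero on $E_1$. Finally, let $\mathfrak X$ be the span of the conformal vector fields $\partial_{y_1},\dots,\partial_{y_n}$ and $y\cdot\nabla$. Their divergences on $S^n\subset\R^{n+1}$ are $-n$ times the coordinate functions, so $\operatorname{div}:\mathfrak X\to E_1$ is an isomorphism.

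\sub{2\,b}{The auxiliary equation.}

\stm{Lemma 2.4}{\it There are $\delta_o,\delta_*>0$ with the following property. If $f\in C^1(S^n)$ and $\|f\|_{L^n}\le\delta_o$, there is exactly one $w\in C^2(S^n)$ with $\Pi w=0$ and $\|w\|_{L^\infty}\le\delta_*$ such that $u=1+w$ satisfies $Au-(1+f)u^p\in E_1$. The map $f\mapsto w$ is continuous from $L^n$ to $C^0$, and
\begin{equation}
\|w\|_{L^\infty}+\|w\|_{H^1}\le C\|f\|_{L^n},\qquad\|w-Rf\|_{H^1}\le C\|f\|_{L^n}\|f\|.\tag{2.5}
\end{equation}
We have $Au=(1+f)u^p$ if and only if
\begin{equation}
\int(Xf)\,u^{p+1}d\mu=0\qquad\text{for all }X\in\mathfrak X.\tag{2.6}
\end{equation}
In that case $\|\Pi f\|\le C\|f\|_{L^n}\|f\|$.}

\pf The condition on $w$ reads $w=R(f+N)$, where
$$N=f\,[(1+w)^p-1]+[(1+w)^p-1-pw].$$
Since $R$ maps $L^n$ into $W^{2,n}\subset C^0$, the right side is a contraction on a small ball of $C^0$. This gives existence, uniqueness, continuity and the $L^\infty$ bound. Schauder theory gives $w\in C^2$. From $|N|\le C(|f|+|w|)|w|$ and the H\"older and Sobolev inequalities,
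$$\|N\|\le C\|N\|_{L^r}\le C\|f\|_{L^n}\|w\|_{H^1}.$$
For small $\delta_o$ it follows that $\|w\|_{H^1}\le C\|f\|$, and then (2.5) follows.

Put $e=Au-(1+f)u^p\in E_1$ and $D_Xu=Xu+\frac{n-2}{2n}(\operatorname{div}X)u$. Conformal invariance of $\int uAu\,d\mu$ gives $\int Au\,D_Xu\,d\mu=0$. Integrating by parts,
$$\frac1{p+1}\int(Xf)u^{p+1}d\mu=\int e\,D_Xu\,d\mu=-\int u\Big(Xe+\frac{n+2}{2n}(\operatorname{div}X)\,e\Big)d\mu.$$
For $u=1$ the last expression is $\frac{n-2}{2n}\int e\operatorname{div}X\,d\mu$, a non-degenerate pairing of $E_1$ with $\mathfrak X$. It stays non-degenerate if $\delta_*$ is small. Thus (2.6) is equivalent to $e=0$. If $e=0$, then $(A-p)w=f+N$, so $\Pi f=-\Pi N$. This gives the last bound.\qed

\sub{2\,c}{The finite dimensional problem.}
For small $\lambda$, let $u_z$ be given by Lemma 2.4 with $f=\eps h_z/\kappa$, and let $v_z$ be the corresponding function (2.2). Define a continuous one-form by
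\begin{equation}
\Omega_z(\dot z)=\dot G+\frac{\int\dot h\,u_z^{p+1}d\mu}{\int u_z^{p+1}d\mu}.\tag{2.7}
\end{equation}
We have $\dot G+\dot h=Xh$ with $X=\lambda^{-1}(\dot\xi+\dot\lambda y)\cdot\nabla$, and every $X\in\mathfrak X$ arises in this way. Hence $v_z$ solves (1.2) if $\Omega_z=0$, and the converse holds when $\eps\ne0$.

Now $\|u^{p+1}-1-(p+1)w\|_{H^1}\le C\|w\|_{L^\infty}\|w\|_{H^1}$ and $\int\dot h\,d\mu=0$. So (2.5) yields, as $\lambda\to0$,
\begin{equation}
\Omega_z(\dot z)=\dot G+(p+1)\frac\eps\kappa\int\dot h\,Rh\,d\mu+o\big(\|h\|\,\|\dot h\|\big).\tag{2.8}
\end{equation}

\sub{2\,d}{Every one-bubble sequence is obtained.}

\stm{Lemma 2.9}{\it Let $\{v_m\}$ be a one-bubble sequence at $y_o\in\R^n$. After changing $z_m=(\lambda_m,\xi_m)$ by $o(\lambda_m)$, we have $v_m=v_{z_m}$ for large $m$.}

\pf Define $u_m$ by (2.2). Then $u_m\to1$ in $H^1$, and $u_m$ solves (2.3) with $f_m$ uniformly bounded. Since $u_m^{p-1}\to1$ in $L^{n/2}$, the Brezis--Kato iteration \cite{BK} bounds $u_m$ in every $L^s$, $s<\infty$, uniformly in $m$. Elliptic estimates then give $u_m\to1$ in $C^1$.

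For $(s,\zeta)$ near $(1,0)$, define $T_{s,\zeta}u$ by
$$(V_{1,0}\,T_{s,\zeta}u)(y)=s^{\frac{n-2}2}(V_{1,0}\,u)(\zeta+sy).$$
The map $(s,\zeta)\mapsto\Pi T_{s,\zeta}1$ vanishes at $(1,0)$. Its differential there is the isomorphism $X\mapsto\frac{n-2}{2n}\operatorname{div}X$. By degree theory there are $(s_m,\zeta_m)\to(1,0)$ with $\Pi T_{s_m,\zeta_m}u_m=0$. Replacing $z_m$ by $(\lambda_ms_m,\,\xi_m+\lambda_m\zeta_m)$ replaces $u_m$ by $T_{s_m,\zeta_m}u_m$ times a constant tending to $1$. The uniqueness in Lemma 2.4 completes the proof.\qed

For $f,f'\in H^{-1}$, with mean-zero parts $f_0,f_0'$, set
\begin{equation}
\langle f,f'\rangle=\int f_0\,Rf_0'\,d\mu+\int\Pi f\;\Pi f'\,d\mu.\tag{2.10}
\end{equation}
This is an inner product on $H^{-1}$ modulo constants, equivalent to the usual one. It differs from $\int fA^{-1}f'd\mu$ by a compact bilinear form.

Consider a one-bubble sequence with $\eps\ne0$. Lemma 2.4 gives $\|\Pi h\|=o(\|h\|)$ at the points $z_m$ of Lemma 2.9. Therefore (2.8) becomes
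\begin{equation}
\dot G+2\tau\langle h,\dot h\rangle=o\big(\|h\|\,\|\dot h\|\big)\quad\text{at }z_m,\qquad\tau=\frac n{n-2}\cdot\frac\eps{1+\eps H(y_o)}.\tag{2.11}
\end{equation}
Also, taking $\dot\lambda=0$ in $\Omega_{z_m}=0$ gives $\int\nabla H(\xi_m+\lambda_my)\,u_{z_m}^{p+1}d\mu=0$. In the limit,
\begin{equation}
\nabla H(y_o)=0.\tag{2.12}
\end{equation}

\section*{\S\,3.\ \ Construction of blow-up sequences.}

\sub{3\,a}{The function $H$.}
Assume that (1.6) fails. Choose a bounded sequence of distinct points $y_j\notin F$ whose set of accumulation points is $F$. To do so, take a finite $1/k$-net of $F$ for each $k$, and move its points off $F$ by less than $1/k$. Choose $\rho_j\in(0,1)$ so that the closed balls of centre $y_j$ and radius $\rho_j$ are disjoint from one another and from $F$.

We use the following cut-off functions \cite[Theorem 1.4.2]{H}. Suppose $d_1\ge d_2\ge\cdots>0$ and $\sum d_k<\rho_j/2$. Then there is a smooth $\chi_j$ with values in $[0,1]$, supported in the $j$-th ball and equal to $1$ near $y_j$, such that $|\partial^\alpha\chi_j|\le C^{|\alpha|}/(d_1\cdots d_{|\alpha|})$. Here $C$ depends only on $n$.

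Take $d_k=\min\{t_j,\,M_{k-1}/(kM_k)\}$ with $t_j$ small. The minimum is the second entry for all large $k$. So $\psi_j=(|y-y_j|^2-\rho_j^2)\chi_j$ satisfies
$$|\partial^\alpha\psi_j|\le C_j\,C^{|\alpha|}\,|\alpha|!\,M_{|\alpha|},$$
with $C$ independent of $j$. Define
\begin{equation}
H=\sum_j\eta_j\psi_j,\qquad\eta_j=2^{-j}/(1+C_j).\tag{3.1}
\end{equation}
Then $H$ has compact support in $\R^n$ and belongs to $C^M(S^n)$. Moreover $H\le0$, $H\not\equiv0$, and $H$ vanishes to infinite order on $F$.

\sub{3\,b}{A saddle point at each scale.}
Fix $y_o\in F$ and a subsequence $y_m\to y_o$. Write
$$H(y_m+x)=H(y_m)+\eta_m|x|^2+r_m(x).$$
The function $r_m$ vanishes near $0$, and its derivatives of order $n+1$ are those of $H$. Hence, uniformly in $m$,
\begin{equation}
|r_m(x)|\le C\min\{|x|^{n+1},|x|^2\},\qquad|\nabla r_m(x)|\le C|x|^n.\tag{3.2}
\end{equation}
Also $r_m(x)\to H(y_o+x)$ pointwise.

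Put $l_m=\eta_m^{1/(n-2)}$ and $z=(l_ms,\,y_m+l_m\zeta)$, with $(s,\zeta)$ in a compact subset of $\R^+\times\R^n$. The number $a_o=\int|y|^2d\mu$ is finite because $n>2$, and
$$\frac{G(z)-H(y_m)}{l_m^n}=|\zeta|^2+a_os^2+c_ns^n\int_{\R^n}\frac{r_m(x)\,dx}{(l_m^2s^2+|x-l_m\zeta|^2)^n}.$$
The kernel in the last integral and its first derivatives in $(s,\zeta)$ are bounded by $C|x|^{-2n}$. For $x\ne0$ they tend to $|x|^{-2n}$ and to $0$ respectively. By (3.2) and dominated convergence,
\begin{equation}
\frac{G(z)-H(y_m)}{l_m^n}\ \longrightarrow\ \Phi(s,\zeta)=|\zeta|^2+a_os^2-b\,s^n\qquad\text{in }C^1_{\rm loc},\tag{3.3}
\end{equation}
where $b=-c_n\int H(y_o+x)|x|^{-2n}dx>0$. The function $\Phi$ has a critical point at $(s_o,0)$, where $s_o^{n-2}=2a_o/(nb)$. It is non-degenerate, since $\Phi_{ss}=-2(n-2)a_o$ there.

\sub{3\,c}{Proof of Main Theorem {\rm1.7\,(a)}.}
Let $|\dot s|+|\dot\zeta|\le1$ and $t=l_m(1+|y|)$. Note that $\eta_m\le t^{n-2}$. We use (3.2) for $t\le1$, and the compact support of $H$ for $t\ge1$. They show that $H(\xi+\lambda y)-H(y_m)$ and its derivative in the direction $(\dot s,\dot\zeta)$ are bounded by $C\min\{1,t^n\}$. Since $r>1$,
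\begin{equation}
\int\min\{1,t^n\}^r\,d\mu\le C\,l_m^n,\qquad\text{and so}\qquad\|h\|+\|\dot h\|\le C\,l_m^{\nu}.\tag{3.4}
\end{equation}

For $|\eps|\le\eps_o$ we have $\kappa\to1$ uniformly, because $H(y_o)=0$. By (2.8) and (3.4), $\Omega=\dot G+O(l_m^{n+2})$. Thus, in the variables $(s,\zeta)$, the continuous one-forms $l_m^{-n}\Omega$ converge to $d\Phi$ locally uniformly, and uniformly in $\eps$.

The degree of $\nabla\Phi$ on a small ball around $(s_o,0)$ is $-1$. Therefore $\Omega$ has a zero $z_m$ in that ball, for all large $m$ and all $|\eps|\le\eps_o$. The function $v_m=v_{z_m}$ is a solution, and $\lambda_m\to0$, $\xi_m\to y_o$. By (2.2) and (2.5), the left side of (1.8) is at most $C|\eps|\,(|G(z_m)|+\|h_{z_m}\|_{L^n})$. The bracket tends to zero uniformly in $\eps$.\qed

\sub{3\,d}{Proof of Theorem {\rm1.9\,(a)}.}
Let $W(t)=t^{1/3}\sin t^{1/3}$. All derivatives of $W$ of positive order tend to $0$ at infinity. Take $H$ radial, compactly supported and smooth away from $0$, with
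$$H(x)=|x|^{n+2}\,W'\Big(\log\frac1{|x|}\Big)\quad\text{near }0,\qquad\int_{\R^n}H(x)\,|x|^{-2n}dx=0.$$
The second condition is arranged by changing $H$ in an annulus. Then $H\in C^{n+2}(S^n)$ and $|H(x)|\le C|x|^{n+2}$. For $|x|\ge\lambda$,
$$\lambda\partial_\lambda\frac{\lambda^n}{(\lambda^2+|x|^2)^n}=\frac{n\lambda^n}{|x|^{2n}}-\frac{n(n+2)\lambda^{n+2}}{|x|^{2n+2}}+O\Big(\frac{\lambda^{n+4}}{|x|^{2n+4}}\Big).$$
Integrate against $H$. The region $|x|<\lambda$ and the error term contribute $O(\lambda^{n+2})$. So does the first term, by the moment condition. Hence
$$\lambda\partial_\lambda G(\lambda,0)=\lambda^{n+2}\big[-c\,W(\log(1/\lambda))+O(1)\big],\qquad c>0.$$

As in (3.4), $\|h\|+\|\lambda\partial_\lambda h\|\le C\lambda^\nu$. By (2.8), the same expansion therefore holds for $\Omega_{(\lambda,0)}(\lambda\partial_\lambda)$, for each fixed $\eps$. Since $W$ is unbounded above and below, this continuous function vanishes along a sequence $\lambda_m\to0$. By uniqueness $u_{(\lambda,0)}$ is radial, so the $\xi$-components of $\Omega_{(\lambda,0)}$ vanish as well. The solutions $v_{(\lambda_m,0)}$ form the required sequence.\qed

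\section*{\S\,4.\ \ The obstruction to higher regularity.}

In this section $\xi$ is bounded, $0<\lambda<1/2$ and $\ell=\log(1/\lambda)$. We write $C^k_b$ and $C_b^{k,\beta}$ for the usual spaces of functions on $\R^n$ with globally bounded norms.

\sub{4\,a}{Separation of scales.}
Fix a smooth $\chi$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $P_k(\xi;x)$ be the homogeneous Taylor term of degree $k$ of $H$ at $\xi$. Define $T$ by
\begin{equation}
H(\xi+x)=H(\xi)+\sum_{1\le k<\nu}P_k(\xi;x)+P_\nu(\xi;x)\chi(x)+T(\xi;x).\tag{4.1}
\end{equation}
For odd $n$, all terms involving polynomials of degree $\nu$ are to be omitted, here and below.

Let $\mathcal S$ be the Banach space of continuous functions with
$$|S(x)|\le C\min\{|x|^{\nu+1/4},\,|x|^{\nu-1/4}\}.$$
Then $T(\xi;\cdot)\in\mathcal S$ is a bounded linear function of $H(\xi+\cdot)\in C^n_b$. The functions $T$, $\nabla_\xi T$ and $x\cdot\nabla_xT$ are bounded in $\mathcal S$.

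For any function $S$, and for a homogeneous polynomial $P$ of degree $\nu$, put
$$S_\lambda(y)=\lambda^{-\nu}S(\lambda y),\qquad S^{[\lambda]}(x)=\frac{S(x)}{(\lambda^2+|x|^2)^\nu},\qquad P^\sharp=\ell^{-1/2}(P\chi)_\lambda.$$
The Green function of $A$ and a change of variables give
\begin{equation}
\int S_\lambda\,A^{-1}S'_\lambda\,d\mu=I(S^{[\lambda]},S'^{[\lambda]}),\qquad I(\phi,\phi')=\gamma_n\iint\frac{\phi(x)\phi'(x')}{|x-x'|^{n-2}}\,dx\,dx',\tag{4.2}
\end{equation}
with $\gamma_n>0$. The form $I$ is continuous and positive definite on $L^r(\R^n)$. It is invariant under $\phi\mapsto t^\nu\phi(t\,\cdot)$.

\stm{Lemma 4.3}{\it Let $L$ be a polynomial of degree less than $\nu$, let $P,P'$ be homogeneous polynomials of degree $\nu$, and let $S,S'\in\mathcal S$. There is a positive definite form $\Gamma$ such that, as $\lambda\to0$ and uniformly on bounded sets,
$$\langle S_\lambda,S'_\lambda\rangle\to I(S^{[0]},S'^{[0]}),\qquad\langle P^\sharp,P'^\sharp\rangle\to\Gamma(P,P'),$$
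while $\langle L,S_\lambda\rangle$, $\langle L,P^\sharp\rangle$ and $\langle P^\sharp,S_\lambda\rangle$ tend to zero.}

\pf We first compute with the form (4.2). Dominated convergence gives $S^{[\lambda]}\to S^{[0]}$ in $L^r(\R^n)$, and hence the first limit.

The function $(P\chi)^{[\lambda]}$ differs from $P|x|^{-2\nu}\,\mathbf 1_{\{\lambda<|x|<1\}}$ by a function bounded in $L^r(\R^n)$. In the coordinates $x=e^s\omega$, the $I$-product of two functions of the latter type is
$$\gamma_n\int_{-\ell}^0\int_{-\ell}^0\iint_{S^{n-1}\times S^{n-1}}\frac{P(\omega)P'(\omega')\;d\omega\,d\omega'\,ds\,ds'}{(2\cosh(s-s')-2\,\omega\cdot\omega')^{(n-2)/2}}.$$
By the expansion of the Newton kernel, this kernel acts on spherical harmonics of degree $j$ as a positive multiple of $e^{-(j+\frac{n-2}2)|s-s'|}$. So the integral equals $\ell\,\Gamma(P,P')+O(1)$ with $\Gamma$ positive definite. This gives the second limit.

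Next, $|(P\chi)^{[\lambda]}|\le C|x|^{-\nu}$. Since $2<\nu<n$, the Newton potential of $|x|^{-\nu}$ is a multiple of $|x|^{2-\nu}$. Therefore
$$|I((P\chi)^{[\lambda]},S^{[\lambda]})|\le C\int|x|^{2-3\nu}|S(x)|\,dx\le C,$$
and the product of $P^\sharp$ with $S_\lambda$ is $O(\ell^{-1/2})$.

In particular $S_\lambda$ and $P^\sharp$ are bounded in $H^{-1}$. As $\nu+\frac14<n$, their $L^1$ norms are $O(\lambda^{1/4})$ and $O(\ell^{-1/2})$. So they tend weakly to zero in $H^{-1}$. Their products with $L\in L^r\subset H^{-1}$ therefore tend to zero. For the same reason, the compact difference between (2.10) and (4.2) affects none of the limits.\qed

\sub{4\,b}{The second order term.}
Put $B(\xi)=I(T^{[0]},T^{[0]})$ and
\begin{equation}
\begin{gathered}
\theta_1=\sum_{1\le k<\nu}\lambda^kP_k(\xi;\cdot),\qquad\theta_2=\lambda^\nu\ell^{1/2}P_\nu(\xi;\cdot),\qquad\Theta=(\theta_1,\theta_2,\lambda^\nu,\lambda^\nu\xi),\\
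q=\langle\theta_1,\theta_1\rangle+\Gamma(\theta_2,\theta_2)+\lambda^{2\nu}B(\xi).
\end{gathered}\tag{4.4}
\end{equation}
The map $\Theta$ takes values in a fixed finite dimensional space. Writing $a=\dot\lambda/\lambda$, we have
\begin{equation}
\lambda^\nu\le|\Theta|,\qquad\lambda^\nu(|a|+|\dot\xi|)\le C|\dot\Theta|,\qquad|\dot q|\le C|\Theta||\dot\Theta|.\tag{4.5}
\end{equation}
Wherever $B$ is bounded below by a positive number, $q$ is comparable to $|\Theta|^2$.

\stm{Lemma 4.6}{\it As $\lambda\to0$,}
$$\|h\|\le C|\Theta|,\qquad\|\dot h\|\le C|\dot\Theta|,\qquad2\langle h,\dot h\rangle=\dot q+o\big(|\Theta||\dot\Theta|\big).$$

\pf Modulo constants, (4.1) gives
$$h=\theta_1+\theta_2^\sharp+\lambda^\nu T_\lambda,\qquad\dot h=\dot\theta_1+(\dot\theta_2)^\sharp+\frac a{2\ell}\,\theta_2^\sharp+\lambda^\nu S_\lambda,$$
where
$$S=a\,(x\cdot\nabla_xT+P_\nu\,x\cdot\nabla\chi)+\dot\xi\cdot\nabla_\xi T.$$
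The norm of $S$ in $\mathcal S$ is at most $C(|a|+|\dot\xi|)$. The third term of $\dot h$ has norm $O(\ell^{-1/2}\lambda^\nu|a|)=o(|\dot\Theta|)$. Lemma 4.3 and (4.5) now give the two bounds, and also
$$\langle h,\dot h\rangle=\langle\theta_1,\dot\theta_1\rangle+\Gamma(\theta_2,\dot\theta_2)+\lambda^{2\nu}I(T^{[0]},S^{[0]})+o\big(|\Theta||\dot\Theta|\big).$$
Differentiating the scale invariance of $I$ at $t=1$ gives $I(T^{[0]},(x\cdot\nabla_xT)^{[0]})=\nu B$. Thus
$$2I(T^{[0]},S^{[0]})=2\nu aB+\dot B+O(|a||P_\nu|).$$
Finally, $\lambda^{2\nu}|a||P_\nu|=\ell^{-1/2}|\theta_2|\,\lambda^\nu|a|=o(|\Theta||\dot\Theta|)$.\qed

By (2.11), a one-bubble sequence with $\eps\neq0$ therefore satisfies
\begin{equation}
\dot G+\tau\dot q=o\big(|\Theta||\dot\Theta|\big)\qquad\text{at }z_m.\tag{4.7}
\end{equation}

\sub{4\,c}{The first order term.}

\stm{Lemma 4.8}{\it Let $0<\beta<1$.

{\rm(i)} Suppose $|\phi(x)|\le\min\{|x|^{n+2+\beta},1\}$. On each cone $|\xi|\le\Lambda\lambda$,
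$$\int\phi(\xi+\lambda y)\,d\mu=\lambda^n\mathcal P(\lambda,\xi)+e,\qquad|e|+\lambda|\nabla_ze|\le C_\Lambda\lambda^{n+2+\beta}.$$
Here $\mathcal P$ is a polynomial of degree at most $2$, whose coefficients are bounded and linear in $\phi$.

{\rm(ii)} There are bounded linear functionals $\mathcal A_j,\mathcal B_j$ on $C_b^{n+2,\beta}$ such that
$$\int\phi(\lambda y)\,d\mu=\phi(0)+\sum_{j=1}^{n+2}\big(\mathcal A_j(\phi)+\mathcal B_j(\phi)\log\lambda\big)\lambda^j+e,$$
with $|e|+\lambda|e'|\le C\lambda^{n+2+\beta}\|\phi\|_{C_b^{n+2,\beta}}$.}

\pf (i) The integral is $c_n\lambda^n\int\phi(x)(\lambda^2+|x-\xi|^2)^{-n}dx$. Replace the kernel by its second order Taylor polynomial in $z$ at $z=0$. On the cone the error, and $\lambda$ times its $z$-gradient, are bounded by
$$C_\Lambda\min\{\lambda^2|x|^{-2n-2},\ \lambda^3|x|^{-2n-3}\}.$$
The integral of this against $|x|^{n+2+\beta}$ is $O(\lambda^{2+\beta})$. The Taylor coefficients are $O(|x|^{-2n-j})$ with $j\le2$, so they are integrable against $\phi$.

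(ii) Subtract from $\phi$ its Taylor polynomial of degree $n+2$, multiplied by $\mathbf 1_{\{|x|<1\}}$. Part (i) applies to the difference. A monomial of degree $k$ contributes a multiple of
$$\lambda^k\int_0^{1/\lambda}s^{k+n-1}(1+s^2)^{-n}ds.$$
Expand the integrand in powers of $1/s$ for $s\ge2$. The result is $\lambda^k(c+c'\log\lambda)$, with $c'=0$ if $k<n$, plus a power series in $\lambda$ which converges for $\lambda<1$ and is $O(\lambda^n)$. Truncating at order $n+2$ proves (ii).\qed

\sub{4\,d}{Finiteness of asymptotic critical values.}
We use the following standard properties of an o-minimal expansion of the real field \cite{vdD}.

\noindent$\bullet_1$\ \ A definable family of non-empty sets has a definable section.

\noindent$\bullet_2$\ \ The domain of a definable function of one variable splits into finitely many points and open intervals, on each of which the function is $C^1$ and monotone. In a definable family the number of pieces is bounded.

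\noindent$\bullet_3$\ \ A definable $C^1$ function has finitely many critical values.

\stm{Lemma 4.9}{\it Let $Z$ be an open definable set. Let $g,q:Z\to\R$ and $\Theta:Z\to\R^N\setminus\{0\}$ be definable and $C^1$, with
$$C^{-1}|\Theta|^2\le q\le C|\Theta|^2,\qquad|\dot q|\le C|\Theta||\dot\Theta|.$$
Let $\mathcal T$ be the set of $\tau\in\R$ such that, for every $\delta>0$, some point of $Z$ satisfies
\begin{equation}
q<\delta,\qquad|g|<\delta,\qquad|\dot g+\tau\dot q|\le\delta\,|\Theta||\dot\Theta|\ \ \text{in all directions}.\tag{4.10}
\end{equation}
Then $\mathcal T$ is finite.}

\pf Put $\varrho=g/q$. For $s,\eta>0$ consider the definable family
$$Z_{s,\eta}=\big\{z\in Z:\ q=s,\ \ |\dot\varrho|\le\eta\,|\dot\Theta|/|\Theta|\ \text{ in all directions}\big\}.$$

{\it Step 1.} Let $\tau\in\mathcal T$. Choose a definable curve $\delta\mapsto z(\delta)$ satisfying (4.10). For small $\delta$ the curve is $C^1$, and the components $\Theta_i$ are monotone along it and tend to $0$. Also $g+\tau q\to0$ as $\delta\to0$. Integrating (4.10) along the curve, we obtain at $z(\delta)$
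$$|g+\tau q|\le\delta\,|\Theta|\sum_i|\Theta_i|\le C\delta q.$$
Thus $|\varrho+\tau|\le C\delta$. The identity $q\dot\varrho=(\dot g+\tau\dot q)-(\varrho+\tau)\dot q$ then gives $|\dot\varrho|\le C\delta|\dot\Theta|/|\Theta|$ in all directions.

The function $q(z(\delta))$ is continuous and positive for small $\delta$, and it tends to $0$. So on any interval $(0,\delta')$ it takes all sufficiently small positive values. Consequently, for each $\eta>0$ and all sufficiently small $s$, the number $-\tau$ lies within $\eta$ of $\varrho(Z_{s,\eta})$.

{\it Step 2.} Choose $\sigma(t)\in Z_{s,\eta}$ with $\varrho(\sigma(t))=t$, for $t\in\varrho(Z_{s,\eta})$, definably in $(s,\eta,t)$. There is an $N_o$, independent of $s$ and $\eta$, such that $\varrho(Z_{s,\eta})$ is a union of at most $N_o$ points and open intervals, on each of which $\sigma$ is $C^1$ and every $\Theta_i\circ\sigma$ is monotone.

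On such an interval $J$, the size $|\Theta\circ\sigma|$ is comparable to $\sqrt s$, and
$$1=(\varrho\circ\sigma)'\le C\eta\,s^{-1/2}\sum_i|(\Theta_i\circ\sigma)'|.$$
By monotonicity the sum has integral at most $C\sqrt s$ over $J$. Hence $|J|\le C\eta$, with $C$ independent of $s$ and $\eta$.

Suppose that $\mathcal T$ had $N_o+1$ distinct elements. Take $\eta$ small compared with their mutual distances, and then $s$ small. By Step 1, the negatives of two of them lie within $\eta$ of the same piece. This contradicts Step 2.\qed

\sub{4\,e}{Proof of Main Theorem {\rm1.7\,(b)}.}
The Kelvin transform exchanges the two hemispheres. So it suffices to consider one-bubble sequences with $|y_o|\le1$ and $\eps\ne0$. Let $Z=\{0<\lambda<1/2,\ |\xi|<2\}$.

For $j\ge0$ put $M^{(j)}_k=M_{k+j}$. Under (1.6), the restrictions to compact boxes of the functions in the classes $C^{M^{(j)}}$ generate an o-minimal structure, by Rolin--Speissegger--Wilkie \cite{RSW}. It remains o-minimal when $\exp$ is added, by Speissegger \cite{Sp}. We work in this structure.

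The bounds (1.5) hold uniformly on $\R^n$. Indeed, they are preserved under composition with analytic maps, and the inversion $y\mapsto y/|y|^2$ satisfies uniform analytic bounds on $|y|\ge1$. Hence $\xi\mapsto H(\xi+\cdot)\in C_b^{n+3}$ is smooth, and its derivatives of order $k$ are bounded by $C^{k+1}k!\,M_{k+n+3}$. Every continuous linear or quadratic functional of $H(\xi+\cdot)\in C_b^{n+3}$ is therefore of class $C^{M^{(n+3)}}$ in $\xi$. In the quadratic case this follows from the Leibniz rule and log-convexity.

This applies to $B$, to the coefficients of the $P_k$, and to the functionals in Lemma 4.8\,(ii) with $\beta=1/2$. So $\Theta$, $q$ and
$$\tilde G(z)=H(\xi)+\sum_{j=1}^{n+2}\big[\mathcal A_j(H(\xi+\cdot))+\mathcal B_j(H(\xi+\cdot))\log\lambda\big]\lambda^j$$
are definable on $Z$. Apply Lemma 4.8\,(ii) to $H(\xi+\cdot)$ and to $\nabla H(\xi+\cdot)$. Together with (4.5), it gives
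$$|\dot G-\dot{\tilde G}|\le C\lambda^{2\nu+1/2}(|a|+|\dot\xi|)=o\big(|\Theta||\dot\Theta|\big).$$

Next, $B(\xi)>0$ for every $\xi$. Otherwise $T(\xi;\cdot)\equiv0$, so $H(\xi+x)$ is a bounded polynomial on $|x|>2$, and hence constant there. By quasi-analyticity $H$ would be constant. Since $B$ is continuous, $q$ is comparable to $|\Theta|^2$ on $Z$.

By (2.12), $c=H(y_o)$ is one of the finitely many critical values of $H$ on $|\xi|<2$. For each such $c$, (4.7) shows that
$$\tau=\frac n{n-2}\cdot\frac\eps{1+\eps c}$$
belongs to the finite set $\mathcal T$ of Lemma 4.9, taken with $g=\tilde G-c$. The pair $(c,\tau)$ determines $\eps$. This proves the theorem.\qed

\sub{4\,f}{Proof of Theorem {\rm1.9\,(b)}.}
We may assume $y_o=0$. It suffices to show that, for each integer $\Lambda\ge1$, only finitely many $\eps\ne0$ admit a one-bubble sequence at $0$ whose points $z_m$ from Lemma 2.9 eventually lie in
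$$Z=\{0<\lambda<1/2,\ \ |\xi|<\Lambda\lambda\}.$$

We can choose $\chi$ so that $B(0)>0$. Indeed, if $T(0;\cdot)$ vanished for two different cut-off functions, then $P_\nu(0;\cdot)=0$. In that case $H$ would be a bounded polynomial, hence constant.

Let $H_*$ be the Taylor polynomial of $H$ of degree $n+2$ at $0$. Apply Lemma 4.8\,(i) to a multiple of $H-\chi H_*$. Apply Lemma 4.8\,(ii) to the translates of $\chi H_*$ and of its gradient. The resulting coefficients are smooth in $\xi$, and we replace them by their Taylor polynomials of degree $n+3$ at $\xi=0$. This produces a polynomial $g$ in $\lambda$, $\xi$ and $\log\lambda$ such that, on $Z$,
$$|G-H(0)-g|+\lambda|\nabla_z(G-g)|\le C_\Lambda\lambda^{n+2+\beta}.$$

Define $\theta_1^*,\theta_2^*$ as in (4.4), with $H_*$ in place of $H$. Set
$$\Theta^*=(\theta_1^*,\theta_2^*,\lambda^\nu,\lambda^{\nu-1}\xi),\qquad q^*=\langle\theta^*_1,\theta^*_1\rangle+\Gamma(\theta_2^*,\theta_2^*)+\lambda^{2\nu}B(0).$$
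On $Z$ we have $\lambda^\nu\le|\Theta^*|$ and $\lambda^{\nu-1}|\dot z|\le C_\Lambda|\dot\Theta^*|$. By Taylor's theorem, $\theta_i-\theta_i^*$ and $\lambda\nabla_z(\theta_i-\theta_i^*)$ are $O(\lambda^{n+2})$. Also $B(\xi)-B(0)=O(\lambda)$ and $\dot B=O(|\dot\xi|)$. It follows that
$$|\Theta|\le C_\Lambda|\Theta^*|,\qquad|\dot\Theta|\le C_\Lambda|\dot\Theta^*|,\qquad|\dot q-\dot q^*|+|\dot G-\dot g|=o\big(|\Theta^*||\dot\Theta^*|\big).$$
So (4.7) holds with $(g,q^*,\Theta^*)$ in place of $(G,q,\Theta)$. These functions are definable in the real field with $\exp$, which is o-minimal, and they satisfy the hypotheses of Lemma 4.9. That lemma leaves finitely many $\tau$, and hence finitely many $\eps$.\qed

\section*{\S\,5.\ \ An exceptional analytic curvature.}

\stm{Proposition 5.1}{\it Let $n\ge4$ be even. There is a non-constant real-analytic $H\ge-1$ on $S^n$ for which {\rm(1.2)}, with $\eps=1$, has a concentric one-bubble sequence.}

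\pf A positive function $v=Q^{-(n-2)/2}$ solves $\Delta v+n(n-2)Kv^p=0$ with
\begin{equation}
K=\frac1{2n}\,Q\Delta Q-\frac14|\nabla Q|^2.\tag{5.2}
\end{equation}
The right side is quadratic in $Q$, and it vanishes where $v$ is harmonic. Fix a unit vector $e$ and put
$$Q_0=|y|^2,\qquad Q_1=\big(1+|y-e|^{2-n}\big)^{-\frac2{n-2}}=|y-e|^2\big(1+|y-e|^{n-2}\big)^{-\frac2{n-2}}.$$
Since $n$ is even, $Q_1$ is analytic on $S^n$. Each $Q_i^{-(n-2)/2}$ is harmonic away from its pole.

Take $Q=\lambda^{-1}Q_0+\lambda Q_1$. Then $Q/(1+|y|^2)$ is positive and analytic on $S^n$, and so $K$ is analytic on $S^n$. Only the cross term survives in (5.2):
$$K=\frac{Q_0\Delta Q_1+Q_1\Delta Q_0}{2n}-\frac12\nabla Q_0\cdot\nabla Q_1=\frac{Q_0Q_1}4\Big|\nabla\log\frac{Q_0}{Q_1}\Big|^2\ \ge0.$$
This does not depend on $\lambda$. It is non-constant, because $K(0)=Q_1(0)=2^{-2/(n-2)}$ and $K(e)=1$. Let $H=K-1$.

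As $Q_1$ is Lipschitz on $\R^n$, the ratio of $|y|^2+\lambda^2Q_1(y)$ to $|y|^2+\lambda^2K(0)$ is $1+O(\lambda)$, uniformly in $y$. Hence
$$\frac{v}{K(0)^{-(n-2)/4}\;V_{\lambda\sqrt{K(0)},\,0}}\to1\qquad\text{uniformly as }\lambda\to0.$$
Equation (2.3) upgrades this to convergence in $H^1$, which is (1.4) with $\xi_m=0$.\qed

The function $Q_0/Q_1$ tends to infinity at both ends of the ray $\{te:t>1\}$. By symmetry it has a critical point on that ray, and $K$ vanishes there. So this example leaves open the question about strictly positive analytic curvatures stated in \S\,1\,a.

\end{document}
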